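\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,dm}
\newcommand{\id}{\mathrm{id}}

\title{Degree one minimizers of the conformal Gagliardo energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brezis and Mironescu asked whether the $W^{1/p,p}$ seminorm attains its infimum
among self-maps of the circle of degree one. We prove that it does for every
$1<p<\infty$. For large $p$ the least energy is of order $3^{p/2}$, and the
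values of a normalized minimizer concentrate at the vertices of an equilateral
triangle. On the $n$-sphere we show that the minimizers of the $W^{n/p,p}$
seminorm are M\"obius transformations when $n<p\le 2n+4$, and that this fails
when $p+8/p>3n+6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sp^n$ be the unit sphere of $\R^{n+1}$, with its rotation invariant
probability measure $m$. We identify $\Sp^1$ with the unit circle
$\T\subset\C$. For $n<p<\infty$ and a measurable map
$f\colon\Sp^n\to\R^{n+1}$ put
\begin{equation}\label{eq-energy}
E_p(f)=\int_{\Sp^n}\int_{\Sp^n}\frac{|f(x)-f(y)|^p}{|x-y|^{2n}}\dd(x)\dd(y).
\end{equation}
This energy is conformally invariant: $E_p(f\circ M)=E_p(f)$ for every
M\"obius transformation $M$ of the sphere. The maps into $\Sp^n$ with finite
energy form the space $W^{n/p,p}(\Sp^n;\Sp^n)$. They need not be continuous,
but smooth sphere-valued maps are dense among them and the topological degree
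extends by continuity; see Brezis and Nirenberg~\cite{BN}. Bourgain, Brezis and
Mironescu~\cite{BBM} proved that $|\deg f|\le C(n,p)E_p(f)$.

\begin{definition}\label{def-minimizer}
Let
\[
\mu_{n,p}=\inf\left\{E_p(f)\colon f\in W^{n/p,p}(\Sp^n;\Sp^n),\ \deg f=1\right\}.
\]
A \textit{minimizer} is a map of degree one with energy $\mu_{n,p}$.
\end{definition}

The degree is not preserved under weak convergence, so the direct method does
not produce a minimizer. Whether one exists on the circle is a question of
Brezis and Mironescu~\cite[Open Problems 23 and 24]{BM}, see
also~\cite[Open Problem 5.4]{Brezis}. These problems also ask for the value of
the infimum and concern other degrees.

The case $p=2$ is classical. Existence for $p$ close to $2$ was proved by
Mironescu~\cite{Mironescu} and by Mazowiecka and Schikorra~\cite{MS}. Recently
Martino, Mazowiecka and Schikorra~\cite{MMS2} reached the range $1<p\le4$: there
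$E_p(f)\ge|\deg f|\,E_p(\id)$, with equality exactly for finite Blaschke
products and their conjugates. The same authors found in~\cite{MMS1} that the
identity is not a minimizer when $p>8$. For large $p$ there is thus no explicit
candidate, and existence has to be proved without one. Our main result answers
the existence question in degree one for all exponents.

\begin{theorem}\label{thm-existence}
For every $1<p<\infty$ the infimum $\mu_{1,p}$ is attained. Moreover, for every
minimizing sequence $(f_k)$ there are M\"obius transformations $M_k$ such that a
subsequence of $(f_k\circ M_k)$ converges to a minimizer in $W^{1/p,p}$.
\end{theorem}

The proof rests on estimates of $\mu_{1,p}$ from above and below whose ratio
stays under $2$ for all $p$. Set
\begin{equation}\label{eq-Cstar}
C_*=\frac{\Gamma(2/3)^2}{\sqrt3\,\pi\,\Gamma(4/3)}=0.377\ldots
\end{equation}

\begin{theorem}\label{thm-large}
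For $p\ge6$ we have
\[
\frac29\,3^{p/2}\le\mu_{1,p}\le\frac25\,3^{p/2},
\]
and $\limsup_{p\to\infty}3^{-p/2}\mu_{1,p}\le C_*$. If $p\ge6$ and
$f\colon\T\to\T$ is a minimizer with zero mean, then
\begin{equation}\label{eq-triangle}
1-\left|\int_\T f^3\dd\right|^2\le\frac{58}{p-2}.
\end{equation}
\end{theorem}

Zero mean can always be arranged by a M\"obius change of variable. The left side
of~\eqref{eq-triangle} is the variance of $f^3$, so for large $p$ such a
minimizer is close in $L^2$ to a map whose values are the vertices of an
equilateral triangle.

For smaller exponents we can identify the minimizers in every dimension.

\begin{theorem}\label{thm-sphere}
Let $n\ge1$ and $n<p\le2n+4$. Every $f\in W^{n/p,p}(\Sp^n;\Sp^n)$ of nonzero
degree satisfies $E_p(f)\ge E_p(\id)$, with equality if and only if $f$ is a
M\"obius transformation.
\end{theorem}

The range includes $p=n+1$, the trace space of $W^{1,n+1}$ on the ball. We do
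not claim that $2n+4$ is the threshold, but its linear growth in $n$ is correct:
by Proposition~\ref{prop-unstable} the conclusion fails when $p+8/p>3n+6$. The
present paper does not determine the exact value of $\mu_{1,p}$ for $p>6$, and
it does not treat existence in higher degrees, or for $n\ge2$ and $p>2n+4$.

The lower bounds use an idea from Kovalev's paper~\cite{Kovalev} on the Poisson
operator. He writes the Poisson kernel as a positive mixture of arc averages,
bounds each average by its first Fourier coefficient, and sums these bounds
without loss. In Section~\ref{sec:mean} we carry out this scheme in $L^2$, for
spherical caps and arbitrary decreasing kernels. The resulting inequality
compares any sphere-valued map of zero mean with the identity. It leads to
Theorem~\ref{thm-sphere} in Section~\ref{sec:sphere}. In
Section~\ref{sec:circle} we combine it with an explicit competitor to prove
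Theorems~\ref{thm-existence} and~\ref{thm-large}.

\section{Maps with zero mean}\label{sec:mean}

Double integrals with no measure indicated are taken over $\Sp^n\times\Sp^n$
with respect to $m\times m$. When a map $f$ is under discussion we abbreviate
\[
u=|x-y|,\qquad v=|f(x)-f(y)|,
\]
so that $E_p(f)=\iint v^pu^{-2n}$.

\subsection{Reduction by a M\"obius transformation}

The following is the centering argument of Hersch~\cite{Hersch}. We give the
details because our maps may be discontinuous.

\begin{lemma}\label{lem-center}
If $f\in W^{n/p,p}(\Sp^n;\Sp^n)$ has nonzero degree, there is an orientation
preserving M\"obius transformation $M$ such that $\int f\circ M\dd=0$. The map
$f\circ M$ has the same energy and degree as $f$.
\end{lemma}

\begin{proof}
For $|a|<1$ consider the M\"obius transformation
\[
M_a(x)=a+\frac{(1-|a|^2)(x+a)}{|x+a|^2},\qquad x\in\Sp^n .
\]
If $a\to\xi\in\Sp^n$, then $M_a(x)\to\xi$ for all $x\ne-\xi$. Choose smooth
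sphere-valued maps $f_k\to f$ in $W^{n/p,p}$ with $\deg f_k=\deg f$, and put
$F_k(a)=\int f_k\circ M_a\dd$. By dominated convergence $F_k$ extends
continuously to the closed ball, with boundary values $f_k$. Since
$\deg f_k\ne0$, there is an interior point $a_k$ with $F_k(a_k)=0$.

We show that $a_k$ stays away from the sphere. The seminorms
\[
N_a(g)=\iint|g(M_ax)-g(M_ay)|
\]
satisfy $N_a(g)^p\le4^nE_p(g)$, by H\"older's inequality and conformal
invariance. Fix $j$ such that $N_a(f_k-f_j)\le\frac12$ for all $a$ and all
$k\ge j$. As $f_j$ is continuous, there is $r<1$ with $N_a(f_j)<\frac12$ for
$|a|>r$. For such $a$ and $k\ge j$,
\[
1-|F_k(a)|^2=\frac12\iint|f_k(M_ax)-f_k(M_ay)|^2\le N_a(f_k)<1 .
\]
Thus $|a_k|\le r$ for $k\ge j$. Since $f_k\to f$ in $L^1$, the functions $F_k$
converge to $\int f\circ M_a\dd$ uniformly on $\{|a|\le r\}$. We may therefore
take $M=M_a$, where $a$ is any limit point of $(a_k)$. The degree is unchanged
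because $f_k\circ M\to f\circ M$ in $W^{n/p,p}$.
\end{proof}

\subsection{Mixtures of cap averages}

For $0<\rho<2$ let $A_\rho f(x)$ be the average of $f$ over the cap
$\{y\colon|x-y|<\rho\}$. By the Funk--Hecke formula, $A_\rho$ multiplies
spherical harmonics of degree $k$ by a real number $\lambda_k(\rho)$. The next
lemma is a known consequence of that formula; see~\cite{HNPTW} for a use of it
in the study of noise stability. On the circle it reads
$|\sin kt|\le k\sin t$.

\begin{lemma}\label{lem-cap}
For $k\ge1$ and $0<\rho<2$ we have $|\lambda_k(\rho)|\le\lambda_1(\rho)$.
\end{lemma}

\begin{proof}
Let $c=1-\rho^2/2$ and $w(t)=(1-t^2)^{n/2-1}$. Let $G_k$ be the Gegenbauer
polynomials for the weight $w$, normalized by $G_k(1)=1$. Then
$\lambda_k(\rho)=\int_c^1G_kw\big/\int_c^1w$. The differential equation
\[
\bigl((1-t^2)^{n/2}G_k'\bigr)'=-k(k+n-1)\,wG_k
\]
gives $G_k'(1)=k(k+n-1)/n$ and
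\[
\int_c^1G_kw\,dt=\frac{(1-c^2)^{n/2}}{n}\,\frac{G_k'(c)}{G_k'(1)} .
\]
The last quotient is the normalized Gegenbauer polynomial of degree $k-1$ for
the sphere $\Sp^{n+2}$. Its modulus is at most $1$, and it equals $1$ when
$k=1$.
\end{proof}

\begin{proposition}\label{prop-mixture}
Let $f\colon\Sp^n\to\Sp^n$ be measurable with $\int f\dd=0$. For every
nonnegative nonincreasing function $\phi\in C^1(0,2]$,
\begin{equation}\label{eq-mixture}
\iint v^2\phi(u)\ge\iint u^2\phi(u).
\end{equation}
Moreover,
\begin{equation}\label{eq-upper}
\iint v^2=2,\qquad \iint v^2u^2\le\iint u^4 .
\end{equation}
\end{proposition}

\begin{proof}
Since $v^2=2-2f(x)\cdot f(y)$ and $f$ has zero mean,
$\iint v^2=2=\iint u^2$. Let $\alpha_\rho$ be the measure of a cap of radius
$\rho$. Expanding the components of $f$ in spherical harmonics and using
Lemma~\ref{lem-cap}, we obtain
\[
\iint_{\{u<\rho\}}v^2
=2\alpha_\rho\left(1-\int f\cdot A_\rho f\dd\right)
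\ge2\alpha_\rho\bigl(1-\lambda_1(\rho)\bigr)
=\iint_{\{u<\rho\}}u^2 .
\]
The last equality holds because the components of the identity are harmonics of
degree one. The kernel $\phi(u)$ is a positive mixture of a constant and cap
kernels:
\[
\phi(u)=\phi(2)+\int_0^2\mathbf 1_{\{u<\rho\}}\bigl(-\phi'(\rho)\bigr)\,d\rho .
\]
Tonelli's theorem now yields~\eqref{eq-mixture}. The choice $\phi(u)=4-u^2$
gives the inequality in~\eqref{eq-upper}.
\end{proof}

We also need an estimate that involves only the distribution of the values of
$f$. It follows from an inequality of Sidel'nikov~\cite{Sidelnikov}, whose short
proof is included.

\begin{lemma}\label{lem-moment}
Let $f\colon\Sp^n\to\Sp^n$ be measurable with $\int f\dd=0$. Then
$\iint v^a\ge\iint u^a$ for $2\le a\le4$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the image of $m$ under $f$. For each integer $k\ge0$ the
integral $\int(x\cdot y)^k\dd(y)$ is independent of $x$. Hence
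\begin{equation}\label{eq-sidelnikov}
\iint\bigl(f(x)\cdot f(y)\bigr)^k-\iint(x\cdot y)^k
=\left|\int x^{\otimes k}\,d(\sigma-m)(x)\right|^2\ge0,
\end{equation}
with equality for $k=0,1$. The Taylor series of $(2-2t)^{a/2}$ converges
absolutely on $[-1,1]$. Its coefficients of order $k\ge2$ are nonnegative
because $1\le a/2\le2$. Multiply~\eqref{eq-sidelnikov} by the $k$th coefficient
and sum over $k$.
\end{proof}

\section{Spheres and moderate exponents}\label{sec:sphere}

\begin{proof}[Proof of Theorem~\ref{thm-sphere}]
The case $p\le2$ occurs only for $n=1$, where the statement is contained in the
theorem of~\cite{MMS2} quoted in the introduction. Assume $p>2$. By
Lemma~\ref{lem-center} we may suppose that $f$ has zero mean. Since $p>n$, the
formula
\[
d\nu=\frac{u^{p-2n}}{E_p(\id)}\dd(x)\dd(y)
\]
defines a probability measure, and $E_p(f)/E_p(\id)=\int(v/u)^p\,d\nu$.

Put $a=\max(2,p-2n)$, so that $2\le a\le4$ and $a<p$. We claim that
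\begin{equation}\label{eq-ratio}
\int(v/u)^a\,d\nu\ge1 .
\end{equation}
If $p\le2n+2$, then $a=2$ and this is~\eqref{eq-mixture} with
$\phi(u)=u^{p-2n-2}$. If $p>2n+2$, then $a=p-2n$ and this is
Lemma~\ref{lem-moment}. Jensen's inequality turns~\eqref{eq-ratio} into
$E_p(f)\ge E_p(\id)$.

Suppose that equality holds. As $a<p$, the ratio $v/u$ is constant almost
everywhere, and the constant is $1$. Thus $f(x)\cdot f(y)=x\cdot y$ almost
everywhere. Multiplying by $(n+1)y$ and integrating in $y$, we get $Lf(x)=x$ for
almost every $x$, where $L=(n+1)\int y\,f(y)^{\mathsf T}\dd(y)$. So $L$ is
invertible and $f(x)=L^{-1}x$. Since $|f|=1$, this linear map is orthogonal.
Undoing the normalization, we find that the original map is a M\"obius
transformation. Conversely, these transformations give equality by conformal
invariance.
\end{proof}

We turn to the obstruction. For $n=1$ its hypothesis is $p>8$, and the statement
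is then due to Martino, Mazowiecka and Schikorra~\cite[Theorem 1.1]{MMS1}.

\begin{proposition}\label{prop-unstable}
If $p>n$ and $p+8/p>3n+6$, then $\mu_{n,p}<E_p(\id)$.
\end{proposition}

\begin{proof}
The hypothesis forces $p>8$, and then $p>3n+5$. Write $q=p/2$ and $c=x\cdot y$.
Let $V$ be the spherical gradient of a real spherical harmonic $Y$ of degree
three. The maps
$f_\varepsilon(x)=(x+\varepsilon V(x))/|x+\varepsilon V(x)|$ have degree one,
and uniformly in $x\ne y$,
\[
\frac{|f_\varepsilon(x)-f_\varepsilon(y)|^2}{|x-y|^2}
=1+\varepsilon r_1+\varepsilon^2r_2+O(\varepsilon^3),
\]
where
\[
r_1=-\frac{V(x)\cdot y+V(y)\cdot x}{1-c},\qquad
r_2=\frac{\frac c2\bigl(|V(x)|^2+|V(y)|^2\bigr)-V(x)\cdot V(y)}{1-c}.
\]
Let $\nu$ be as above. Averaging over the orthogonal maps that fix $x$, and
using $V(x)\perp x$, shows that $\int r_1\,d\nu=0$. Therefore
\begin{equation}\label{eq-second}
\frac{E_p(f_\varepsilon)}{E_p(\id)}
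=1+q\varepsilon^2\int\left(r_2+\frac{q-1}2\,r_1^2\right)d\nu+O(\varepsilon^3).
\end{equation}

Let $Y$ run through an orthonormal basis of the harmonics of degree three,
multiplied by a common positive factor so that the addition formula becomes
\[
\sum Y(x)Y(y)=G(c):=\frac{n+3}3\,c^3-c .
\]
Put $R=(1-c^2)G''-cG'=(2n+7)c-3(n+3)c^3$. Differentiating the addition formula
in $x$ and $y$ gives
\begin{align*}
\sum V(x)\cdot V(y)&=(n-1)G'-cR, &\sum|V(x)|^2&=n(n+2),\\
\sum(V(x)\cdot y)(V(y)\cdot x)&=(1-c^2)R, &\sum(V(x)\cdot y)^2&=(n+2)(1-c^2).
\end{align*}
In terms of $b=1+c$ it follows that
\begin{align*}
\sum r_2&=-n(n+2)+(n+2)(n+4)b+3(n+3)(b^3-2b^2),\\
\frac12\sum r_1^2&=(n+2)b+3(n+3)(b^3-b^2).
\end{align*}
Under $\nu$ the variable $b/2$ has the beta distribution with parameters $n/2$
and $q-n/2$. The first three moments of $b$ are thus
\[
\frac nq,\qquad\frac{n(n+2)}{q(q+1)},\qquad\frac{n(n+2)(n+4)}{q(q+1)(q+2)},
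\]
and the integrals in~\eqref{eq-second} add up to
\[
n(n+2)(n+3)\left(\frac{3(n+4)}{(q+1)(q+2)}-\frac2q\right).
\]
This is negative exactly when $p^2-(3n+6)p+8>0$. Hence for some $Y$ in the basis
we have $E_p(f_\varepsilon)<E_p(\id)$ for all small $\varepsilon\ne0$.
\end{proof}

\section{The circle and large exponents}\label{sec:circle}

In this section $n=1$. The distance $\sqrt3$ and the equilateral triangle enter
the problem as they do in Nguyen's work~\cite{Nguyen}, where the degree is
estimated by the pairs with $|f(x)-f(y)|\ge\sqrt3$ and this threshold is shown
to be optimal. For existence we need, in addition, numerical control of the
factor in front of $3^{p/2}$.

\subsection{The lower bound}

\begin{lemma}\label{lem-lower}
Let $p\ge6$. If $f\in W^{1/p,p}(\T;\T)$ has zero mean or nonzero degree, then
$E_p(f)\ge\frac29\,3^{p/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-center} it suffices to treat zero mean. Then
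$d\tau=\frac12v^2\dd(x)\dd(y)$ is a probability measure. On the circle
$\iint u^4=6$, so~\eqref{eq-upper} and Lemma~\ref{lem-moment} with $a=4$ give
\begin{equation}\label{eq-tau}
\int u^2\,d\tau\le3\le\int v^2\,d\tau .
\end{equation}
Since $p/2-1\ge2$, the inequalities of Jensen and Cauchy--Schwarz yield
\[
3^{p/2-1}\le\left(\int v^{p/2-1}\,d\tau\right)^2
\le\int u^2\,d\tau\int\frac{v^{p-2}}{u^2}\,d\tau\le\frac32\,E_p(f).
\qedhere
\]
\end{proof}

\subsection{A map with three steps}

The competitor stays near a cube root of unity on most of each third of the
circle, and passes from one root to the next at a logarithmic rate.

\begin{lemma}\label{lem-test}
For $p\ge6$ there is a Lipschitz map $g\colon\T\to\T$ of degree one with
\[
E_p(g)\le(C_*+\delta_p)\,3^{p/2},
\]
where $\delta_p<0.015$ and $\delta_p\to0$ as $p\to\infty$. In particular
$E_p(g)<\frac25\,3^{p/2}$.
\end{lemma}

\begin{proof}
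Let $\omega=e^{2\pi i/3}$ and
\[
z(X)=\frac{1+e^{i\pi/3}X}{1+e^{-i\pi/3}X}.
\]
This M\"obius map takes the extended real line onto $\T$ and sends $0,\infty,-1$
to $1,\omega,\omega^2$. Consequently $\omega z(Y)=z(-1-1/Y)$, and the arcs
$I_j=\{\omega^jz(X)\colon X>0\}$, $j=0,1,2$, are the three thirds of the circle.
Put
\[
T=\frac{\pi p}{2\sqrt3},\qquad h(X)=\max\bigl(-T,\min(\log X,T)\bigr),
\]
and define
\[
g\bigl(\omega^jz(X)\bigr)=\omega^j\exp\left(\frac{i\pi h(X)}{3T}\right),
\qquad X>0 .
\]
The three pieces agree, and are constant, near the common endpoints of the arcs.
So $g$ is Lipschitz of degree one.

The measure $4\pi^2|x-y|^{-2}\dd(x)\dd(y)$ pulls back under $z$ to
$dX\,dX'/(X-X')^2$. We estimate the contribution of each pair of arcs to
$4\pi^23^{-p/2}E_p(g)$.

\textit{Step 1: distinct arcs.} By symmetry the six ordered pairs of distinct
arcs contribute equally. For $x=z(X)$ and $y=\omega z(Y)$ the measure is
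\[
\frac{dX\,dY}{(1+Y+XY)^2},\qquad X,Y>0,
\]
and $|g(x)-g(y)|=2\sin(t/2)$, where
\[
t=\frac{2\pi}3+\frac{\pi}{3T}\bigl(h(Y)-h(X)\bigr)\in\left[0,\frac{4\pi}3\right].
\]
The function $\log(2\sin(t/2))$ is concave on $(0,2\pi)$. At $t=2\pi/3$ it has
the value $\log\sqrt3$ and the slope $1/(2\sqrt3)$. Bounding it by its tangent
line and using the definition of $T$, we get
\begin{equation}\label{eq-tangent}
3^{-p/2}|g(x)-g(y)|^p\le e^{(h(Y)-h(X))/3}.
\end{equation}

Let $R=e^T$ and split the quadrant into four parts. Where $X\le R$ and
$Y\ge1/R$, the right side of~\eqref{eq-tangent} is at most $(Y/X)^{1/3}$. This
part contributes at most
\[
\int_0^\infty\!\!\int_0^\infty\frac{(Y/X)^{1/3}\,dY\,dX}{(1+Y+XY)^2}
=B\left(\tfrac43,\tfrac23\right)\int_0^\infty\frac{X^{-1/3}\,dX}{(1+X)^{4/3}}
=\frac{2\pi}{3\sqrt3}\,B\left(\tfrac23,\tfrac23\right)=\frac{4\pi^2C_*}6,
\]
where $B$ is the beta function. Where $X>R$ and $Y<1/R$ we have $g(x)=g(y)$. On
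the two remaining parts we bound the denominator below by $(XY)^2$ and by $1$,
respectively. Their contributions are at most
\[
\int_R^\infty\!\!\int_{1/R}^\infty\frac{(Y/R)^{1/3}}{X^2Y^2}\,dY\,dX
=\frac32R^{-2/3},
\qquad
\int_0^R\!\!\int_0^{1/R}(RX)^{-1/3}\,dY\,dX=\frac32R^{-2/3}.
\]
Altogether the six pairs contribute at most $4\pi^2C_*+18e^{-2T/3}$.

\textit{Step 2: a single arc.} For $x=z(e^a)$ and $y=z(e^{a+s})$ the measure is
$da\,ds/(4\sinh^2(s/2))$. Let $D=|h(e^{a+s})-h(e^a)|$. Then
\[
|g(x)-g(y)|\le\frac{\pi D}{3T}=\sqrt3\,\frac{2D}{3p},\qquad
D\le|s|,\qquad\int_\R D\,da=2T|s| .
\]
Hence $\int_\R D^p\,da\le2T|s|^p$. Using
$1/(4\sinh^2(s/2))=\sum_{k\ge1}ke^{-ks}$ for $s>0$, we find that the three arcs
together contribute at most
\[
S_p:=12T\left(\frac2{3p}\right)^p\int_0^\infty\frac{s^p\,ds}{4\sinh^2(s/2)}
=2\sqrt3\,\pi p\left(\frac2{3p}\right)^p\Gamma(p+1)\,\zeta(p).
\]

\textit{Step 3: the error terms.} We have proved the required inequality with
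\[
\delta_p=\frac{18e^{-2T/3}+S_p}{4\pi^2},
\]
which tends to $0$ by Stirling's formula. For $p\ge6$ we have $T\ge\sqrt3\,\pi$,
so $18e^{-2T/3}<0.48$. Since $\Gamma'(p+1)/\Gamma(p+1)<\log(p+1)$ and $\zeta$ is
decreasing,
\[
\frac{d}{dp}\log S_p<\frac1p-1+\log\frac{2(p+1)}{3p}<0 .
\]
Therefore $S_p\le S_6=12\sqrt3\,\pi\cdot720\,\zeta(6)/9^6<0.1$, and
$\delta_p<0.58/(4\pi^2)<0.015$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
The estimates of $\mu_{1,p}$ are given by Lemmas~\ref{lem-lower}
and~\ref{lem-test}. Let $f$ be a minimizer with zero mean, let $\tau$ be as
in~\eqref{eq-tau}, and put $\kappa=p/2-1$. Since $u\le2$,
\[
\int(v^2/3)^\kappa\,d\tau\le2\cdot3^{-\kappa}E_p(f)\le\frac{12}5 .
\]
Bernoulli's inequality gives $\kappa(t-1)_+\le t^\kappa$ for $t\ge0$, whence
$\int(v^2-3)_+\,d\tau\le36/(5\kappa)$. By~\eqref{eq-tau} the same bound holds
for $\int(3-v^2)_+\,d\tau$. Finally, $|f(x)^3-f(y)^3|^2=v^2(3-v^2)^2$ and
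$0\le v^2\le4$, so
\[
1-\left|\int_\T f^3\dd\right|^2=\int(3-v^2)^2\,d\tau
\le\int\bigl(3(3-v^2)_++(v^2-3)_+\bigr)\,d\tau
\le\frac{144}{5\kappa}<\frac{58}{p-2}.
\qedhere
\]
\end{proof}

\subsection{Compactness of minimizing sequences}

It remains to show that a minimizing sequence does not have enough energy to
split into two pieces. Energy gaps of this kind were used for $p$ near $2$
in~\cite{Mironescu} and~\cite{MS}. We recall that $W^{1/p,p}(\T;\T)$ is a group
under pointwise multiplication and that the degree is additive on it;
see~\cite{BN} and~\cite[Chapter 12]{BM}.

\begin{proof}[Proof of Theorem~\ref{thm-existence}]
Let $\deg f_k=1$ and $E_p(f_k)\to\mu_{1,p}$. By Lemma~\ref{lem-center} we may
assume that each $f_k$ has zero mean. The embedding of $W^{1/p,p}$ into $L^p$ is
compact, so after passing to a subsequence $f_k\to f$ almost everywhere. The
limit is unimodular and has zero mean; in particular it is not constant. By
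Fatou's lemma $0<E_p(f)\le\mu_{1,p}$.

Write $\Delta f(x,y)=f(x)-f(y)$, so that $E_p(f)^{1/p}$ is the norm of
$\Delta f$ in $L^p(u^{-2}\,dm\,dm)$. The functions $\Delta f_k$ are bounded in
this space and converge to $\Delta f$ almost everywhere. The Brezis--Lieb
lemma~\cite{BL} therefore gives
\begin{equation}\label{eq-BL}
E_p(f_k-f)\to\mu_{1,p}-E_p(f).
\end{equation}
Put $g_k=f_k\overline f$. Then $\deg g_k=1-\deg f$, and
\[
\Delta(f_k-f)(x,y)=f(x)\,\Delta g_k(x,y)+\bigl(g_k(y)-1\bigr)\Delta f(x,y).
\]
The last term tends to zero in norm by dominated convergence. Hence
\begin{equation}\label{eq-remainder}
E_p(g_k)\to\mu_{1,p}-E_p(f).
\end{equation}

We claim that $\deg g_k=0$ for large $k$. If $p\le6$, the limit
in~\eqref{eq-remainder} is less than $E_p(\id)$, and the claim follows from
Theorem~\ref{thm-sphere}. If $p>6$, we apply Lemma~\ref{lem-lower} to the zero
mean map $f$ and use Lemma~\ref{lem-test} to obtain
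\[
\mu_{1,p}-E_p(f)\le\left(\frac25-\frac29\right)3^{p/2}<\frac29\,3^{p/2}.
\]
The claim now follows from Lemma~\ref{lem-lower} applied to $g_k$.

Thus $\deg f=1$, and so $E_p(f)=\mu_{1,p}$. By~\eqref{eq-BL}, $f_k\to f$ in
$W^{1/p,p}$.
\end{proof}

\section{Conjectures}\label{sec:questions}

We expect the map in Lemma~\ref{lem-test} to be asymptotically optimal.

\begin{conjecture}\label{conj-limit}
With $C_*$ as in~\eqref{eq-Cstar}, $\lim_{p\to\infty}3^{-p/2}\mu_{1,p}=C_*$.
\end{conjecture}

The evidence is heuristic. For monotone maps with threefold symmetry, the
computation leading to~\eqref{eq-tangent} suggests the limiting functional
\[
k\mapsto\frac{6}{4\pi^2}\int_0^\infty\!\!\int_0^\infty
\frac{e^{k(Y)-k(X)}}{(1+Y+XY)^2}\,dX\,dY .
\]
It is convex, and $k(X)=\frac13\log X$ is a critical point, because both
marginals of the integrand are then equal to
$B(\frac43,\frac23)X^{-1/3}(1+X)^{-4/3}$. The value at this point is $C_*$. We
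have not shown that minimizers are monotone or symmetric.

Since $E_p(f(z^d))=|d|\,E_p(f)$, Theorem~\ref{thm-existence} provides a
candidate in each degree. The next statement holds for $p\le4$ by~\cite{MMS2}.

\begin{conjecture}\label{conj-degree}
Let $1<p<\infty$ and let $f\colon\T\to\T$ be a minimizer. Then $f(z^d)$ has the
least energy among maps of degree $d$, for every $d\in\mathbb Z$.
\end{conjecture}

\section{AI use disclosure}

This paper was written by Claude, an AI system made by Anthropic.

\end{document}
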